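\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Model Reduction of Lightly Damped Mechanical Systems:\\
The Sharp Condition for a Slow-Fast Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Slow-Fast Decomposition (SFD) of Haller and Ponsioen eliminates the stiff degrees of freedom of a nonlinear mechanical system, provided that their damping ratios stay away from zero as the stiffness grows. We remove this requirement. To any system with passive stiff modes we attach a number $\gamma_1$, computed along the reduced flow, and prove that an SFD exists and survives small smooth passive perturbations if and only if $\gamma_1<0$. The stiff frequencies may depend on the state, resonate and cross in any way. The number $\gamma_1$ compares the contraction of the reduced flow with the mean damping along the worst continuous path of stiff frequencies. When these frequencies are separated, we obtain a necessary and sufficient condition that refers neither to perturbations nor to passivity. For a standard class of structures we find the exact damping threshold, at which the damping ratios vanish in the stiff limit.
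\end{abstract}

\section{Introduction}

Haller and Ponsioen \cite{HP} ask two things of an exact reduced-order model:
\begin{description}
\item[(R1)] It should live on an invariant manifold that is attracting and persistent.
\item[(R2)] Nearby motions should lock onto model trajectories faster than the model itself evolves.
\end{description}
Their main theorem secures both properties for systems whose stiff frequencies are of order $1/\e$. It rests on Fenichel's theory \cite{Fen}, and so needs their assumption (A3): the stiff subsystem, with the slow variables frozen, must be asymptotically stable at $\e=0$. The damping of every stiff mode must therefore grow like $1/\e$.

Many structures are damped far less than this. Stiffening a spring while keeping its dashpot produces a damping ratio of order $\e$, and (A3) then fails. The simulations in \cite[Section 6]{HP} are themselves of this kind: the damping ratio of the vertical spring is $3/2$ times the ratio of the pendulum frequency to the spring frequency, or about $0.08$ and $0.02$ in the two cases shown.

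Later work has applied the SFD to beams \cite{JTH} and extended reduction to aperiodic forcing \cite{HK}. Spectral submanifolds have been constructed for small damping \cite{LK} and for continua \cite{BH}, but these are attached to a steady state. Without any damping, one generally has only almost invariant slow manifolds \cite{Mac,KW}.

The closest results concern weak normal hyperbolicity. Kopell \cite{Kop} studied slow manifolds of an atmospheric model by a continuation argument. Chicone and Liu \cite{CL} identified a gap in such arguments and treated tori under rapid oscillations. Yang \cite{Yang} gave sufficient conditions in the form of pointwise inequalities on the Jacobian. Lu and Zeng \cite{LZ} constructed invariant manifolds of a steady state, uniformly in $\e$, for a constant skew-adjoint fast generator. None of these works gives a necessary and sufficient condition for a global reduction with state-dependent, possibly crossing frequencies.

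Here we give such a condition. Theorem \ref{thm:main} constructs the SFD when $\gamma_1<0$. Theorem \ref{thm:persist} shows that this is exactly the condition for a persistent SFD, and Theorem \ref{thm:simple} treats individual systems with separated frequencies. Theorem \ref{thm:persist} may be viewed as an explicit, singularly perturbed counterpart of Ma\~n\'e's theorem that persistence is equivalent to normal hyperbolicity \cite{Mane}.

Several ingredients are borrowed. Our linear estimates belong to adiabatic theory \cite{Kato,AE}, whose dissipative versions include \cite{Burg,Joye}. The use of weak limits of energy densities, and the idea of a worst averaged damping, come from damped wave equations \cite{Leb,Klein}. We also use the graph transform \cite{HPS}, Wasow's splitting of matrix functions \cite{Was}, Whitney's cutoffs of flat functions, and avoided crossings of Landau--Zener type. The new steps are a growth bound valid through arbitrary crossings (Lemma \ref{lem:upper}) and its realization by $C^\infty$-small passive perturbations (Lemma \ref{lem:smooth}).

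\section{Set-up}

\subsection{General form of the mechanical system}

Let $x\in\R^s$ be the flexible coordinates, $y\in\R^m$ the stiff ones, and $\eta=y/\e$. After inertial decoupling, the systems of \cite{HP} read
\begin{equation}\label{sys2}
\ddot x=P_1(x,\dot x,\eta,\dot y,t;\e),\qquad \e\ddot y=P_2(x,\dot x,\eta,\dot y,t;\e).
\end{equation}
With $u=(x,\dot x)$, $z=(\eta,\dot y)$, $f=(\dot x,P_1)$ and $g=(\dot y,P_2)$, this becomes
\begin{equation}\label{sys}
\dot u=f(u,z,t;\e),\qquad \e\dot z=g(u,z,t;\e).
\end{equation}
The time dependence may be aperiodic on all of $\R$. We call a function \emph{regular} if it is $C^\infty$ and it and each of its derivatives are bounded. We fix an open set $\mathcal D_0\subset\R^{2s}\times\R$ and a closed set $\K\subset\mathcal D_0$ at positive distance from the complement of $\mathcal D_0$. The open $r$-neighborhood of $\K$ is denoted by $\K^r$.

\subsection{Assumptions and illustrating examples}

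\begin{description}
\item[(B1) Critical manifold:] There is a regular $Z_0=(G_0,0)$ on $\mathcal D_0$ with $g(u,Z_0(u,t),t;0)=0$. The functions $f,g$ are regular, up to $\e=0$, in a tube of fixed radius around its graph.
\item[(B2) Nondegeneracy:] The matrix $J_0=\p_zg(u,Z_0,t;0)$ has a bounded inverse on $\mathcal D_0$.
\item[(B3) Passivity:] There is a regular real matrix $W(u,t)$, with bounded inverse, such that $J=WJ_0W^{-1}$ is dissipative, that is, $J+J^T\le0$.
\end{description}
The first two are uniform, smooth versions of (A1)--(A2) in \cite{HP}. The third replaces (A3). It says that the frozen linearized stiff subsystem does not increase the energy $|Wz|^2$.

\begin{example}\label{ex:A3}
[\emph{Strongly damped stiff modes}] If (A3) holds uniformly, then (B3) holds with $W^2=\int_0^\infty e^{\tau J_0^T}e^{\tau J_0}d\tau$.
\end{example}

\begin{example}
[\emph{Arbitrary linear damping}] Let $\p_\eta P_2=-M_2^{-1}K_2$ and $\p_{\dot y}P_2=-M_2^{-1}C_2$ on the critical manifold, with $M_2,K_2$ regular, symmetric and uniformly positive definite. If $C_2+C_2^T\ge0$, then (B3) holds with $W^2=\operatorname{diag}(K_2,M_2)$. This covers zero damping, partial damping and gyroscopic forces.
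\end{example}

\subsection{Definition of the SFD}

We say that \eqref{sys} \emph{admits an SFD near $\K$} if there are $r,C,\Lambda>0$ and, for all small $\e>0$, $C^1$ graphs $\mathcal M_\e=\{z=h_\e(u,t)\}$ over $\K^r$ with the following properties.
\begin{description}
\item[(S1)] $\mathcal M_\e$ is locally invariant, and $h_\e\to Z_0$ in $C^1(\K^r)$ as $\e\to0$.
\item[(S2)] Along every trajectory in $\mathcal M_\e$, the tangential propagator $U_\e$, generated by $\p_uf+\p_zf\,\p_uh_\e$, and the normal propagator $\Phi_\e$, generated by $\e^{-1}\p_zg-\p_uh_\e\,\p_zf$, satisfy
\[
\|\Phi_\e(t,t_0)\|\max\{1,\|U_\e(t,t_0)^{-1}\|\}\le Ce^{-\Lambda(t-t_0)},\qquad t\ge t_0 .
\]
\end{description}
This is the usual notion of a normally attracting slow manifold, with constants independent of $\e$. It expresses the attraction in (R1) and the rate comparison in (R2).

A \emph{$(k,\delta)$-perturbation} is a second system of the form \eqref{sys2} that satisfies (B1)--(B3), and whose $P_1,P_2,G_0,W$ differ from the given ones by less than $\delta$ in $C^k$. The SFD is \emph{persistent} if, for some $k$ and $\delta>0$, every such perturbation admits an SFD near $\K$. Passivity is kept because an undamped mode can otherwise be made unstable at leading order.

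\subsection{Frequency paths and their growth rates}

The reduced flow is $\dot u=f_0(u,t):=f(u,Z_0,t;0)$. A dot on a function of $(u,t)$ denotes its derivative along this flow. Evaluating all derivatives of $f,g$ at $z=Z_0$, $\e=0$, we set
\begin{equation}\label{data}
\begin{aligned}
A&=\p_uf_0, & Z_1&=J_0^{-1}(\dot Z_0-\p_\e g),\\
B_0&=\p_\e\p_zg+\p_z^2g[Z_1,\cdot\,]-\p_uZ_0\,\p_zf, \qquad& B&=WB_0W^{-1}+\dot WW^{-1}.
\end{aligned}
\end{equation}
Deviations from the slow manifold will evolve under $\e^{-1}J+B$, up to small errors.

A segment of a reduced trajectory of duration $T$ defines a \emph{datum} $(A,J,B)(t)$, $0\le t\le T$, after a shift of time. Let $\X_T$ be the set of uniform limits of data of segments lying in $\K^{r_n}$, with $r_n\to0$. For a periodic system and a periodic set $\K$ that is bounded in $u$, these are just the data of the segments in $\K$.

A \emph{path} for a datum is a continuous real function $\omega(t)$ such that $i\omega(t)$ is an eigenvalue of $J(t)$ for every $t$. A path may change branches wherever two frequencies meet. Let
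\[
\beta(t,\omega)=\max\{\re\ip{B(t)\xi}{\xi}:\ J(t)\xi=i\omega\xi,\ |\xi|=1\},
\]
and let $U$ be the time-$T$ propagator of $A(t)$. For $k=0,1,2,\dots$, define
\begin{equation}\label{gamma}
\Gamma_k(T)=\sup\Big\{\int_0^T\beta(t,\omega(t))\,dt+k\log^+\|U^{-1}\|\Big\},\qquad
\gamma_k=\lim_{T\to\infty}\frac{\Gamma_k(T)}T=\inf_{T>0}\frac{\Gamma_k(T)}{T}.
\end{equation}
The supremum runs over all data in $\X_T$ and all their paths, and is $-\infty$ if there are none. The limit exists because $\Gamma_k$ is subadditive and $\Gamma_k(T)\le CT$. Clearly $\gamma_0\le\gamma_1\le\cdots$.

\section{Main result: An exact reduced-order model without strong damping}

By (B2), the invariance equation $g(u,Z,t;\e)=\e(\p_tZ+\p_uZ\,f)$ has a unique formal solution $Z=\sum_j\e^jZ_j$ that starts with $Z_0$. Its coefficients are regular, and $Z_1$ is given by \eqref{data}. We put $\ell=1$ if $P_2$ is affine in $z$ at $\e=0$, and $\ell=\e$ otherwise.

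\begin{thm}\label{thm:main}
Assume (B1)--(B3) and $\gamma_k<0$ for some $k\ge1$. Fix $N\ge3$ and $0<\Lambda<-\gamma_0$. Then there are $r,\rho,C>0$ such that, for all small $\e>0$:
\begin{description}
\item[(i)] The system admits an SFD near $\K$, with $h_\e$ of class $C^k$ on $\K^r$.
\item[(ii)] The exact reduced-order model is $\ddot x=P_1(x,\dot x,h_\e(x,\dot x,t),t;\e)$, where
\[
h_\e=Z_0+\e Z_1+\dots+\e^{N-1}Z_{N-1}+\mathcal O(\e^N)\quad\text{uniformly on }\K^r.
\]
\item[(iii)] Let $(u,z)$ be a trajectory with $e_0:=|z(t_0)-h_\e(u(t_0),t_0)|\le\rho\ell$. There is a model trajectory $u_R$ such that
\[
|u(t)-u_R(t)|+|z(t)-h_\e(u_R(t),t)|\le Ce_0\,e^{-\Lambda(t-t_0)}
\]
for $t\ge t_0$, as long as $(u(t),t)$ stays in $\K^{r/2}$.
\end{description}
\end{thm}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{rem}
Under (A3) there are no paths, so every $\gamma_k$ equals $-\infty$. Theorem \ref{thm:main} thus contains the existence statement of \cite{HP} for smooth systems. In that special case, \cite{HP} assumes less smoothness, and gives a rate of order $1/\e$ and a basin independent of $\e$ for any nonlinearity.
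\end{rem}

\begin{rem}\label{rem:par}
The proof uses only the first-order form \eqref{sys}. Parameters can therefore be appended to $u$, which makes the constants uniform in them.
\end{rem}

\section{The boundary of validity of the SFD}

The condition $\gamma_1<0$ cannot be weakened.

\begin{thm}\label{thm:persist}
Under (B1)--(B3), the system has a persistent SFD near $\K$ if and only if $\gamma_1<0$. More precisely:
\begin{description}
\item[(i)] If $\gamma_1<0$, then for some $\delta>0$ every $(2,\delta)$-perturbation also has $\gamma_1<0$.
\item[(ii)] If $\gamma_1\ge0$, then for every $k$ and $\delta>0$ some $(k,\delta)$-perturbation admits no SFD near $\K$. It is obtained by adding to $P_2$ a term linear in $z-Z_0$.
\end{description}
\end{thm}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

If the lightly damped frequencies stay apart, no perturbation is needed and passivity need not be assumed.

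\begin{thm}\label{thm:simple}
Assume (B1)--(B2). Suppose that, for some $d>0$, every eigenvalue $\lambda$ of $J_0$ with $|\re\lambda|<d$ is simple and at distance at least $d$ from the other eigenvalues. Then the system admits an SFD near $\K$ if and only if both of the following hold:
\begin{description}
\item[(a)] All eigenvalues of $J_0$ have $\re\lambda\le0$ on some $\K^r$. This implies (B3) near $\K$.
\item[(b)] $\gamma_1<0$, computed with any $W$ that satisfies (B3) near $\K$.
\end{description}
Moreover, statement (iii) of Theorem \ref{thm:main} then fails for every $\Lambda>-\gamma_0$.
\end{thm}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

\begin{example}
[\emph{A stiff mode damped only through coupling}] Consider
\[
\ddot x+c_1\dot x+x=b\eta,\qquad \e^2\ddot\eta+\eta=\dot x,\qquad 0<c_1-b<2,
\]
with $\K$ a closed ball about $u=0$ times $\R$. Here $G_0=\dot x$, $W=I$ and $B=\operatorname{diag}(-b,0)$, so $\beta=-b/2$. The reduced flow contracts at the rate $(c_1-b)/2$. Hence $\gamma_1=c_1/2-b$, and an SFD exists exactly when $c_1<2b$.
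\end{example}

\section{The damping threshold in modal terms}

Consider the systems
\begin{equation}\label{class}
\ddot x=P_1(x,\dot x,y/\e,\dot y,t;\e),\qquad
\frac{d}{dt}(M_2\dot y)+c\,C_2\dot y+\frac1{\e^2}K_2y=\frac1\e F .
\end{equation}
Here $c\ge0$, and $M_2,C_2,K_2,F$ are regular functions of $(x,t)$. The three matrices are symmetric and uniformly positive definite, and $f$ is regular. We have $G_0=K_2^{-1}F$ and $\ell=1$, and we take $W^2=\operatorname{diag}(K_2,M_2)$. Assumption (A3) would require $c$ to be of order $1/\e$. Define the least modal damping at the frequency $\omega$ by
\[
\mu(t,\omega)=\min\Big\{\frac{a^*C_2a}{a^*M_2a}:\ K_2a=\omega^2M_2a,\ a\ne0\Big\}.
\]
(We pass to subsequences so that these matrices converge together with the data.)

\begin{prop}\label{prop}
Suppose that $\X_T\neq\emptyset$ for all $T$. Then for system \eqref{class}:
\begin{description}
\item[(i)] With the supremum taken as in \eqref{gamma},
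\[
\gamma_1(c)=\lim_{T\to\infty}\frac1T\sup\Big\{\log^+\|U^{-1}\|-\frac c2\int_0^T\mu(t,\omega(t))\,dt\Big\}.
\]
\item[(ii)] This function has a unique zero $c_*\ge0$, and a persistent SFD exists if and only if $c>c_*$. For uniformly separated frequencies, there is no SFD at all when $c\le c_*$.
\item[(iii)] For any $c'>c_*$ and $c''>0$, Theorem \ref{thm:main} holds with $k=1$, uniformly for $c'\le c\le c''/\e$. The $Z_j$ then depend on the parameter $\e(c-c')$.
\end{description}
\end{prop}
\begin{proof}
See Appendix \ref{app:prop}.
\end{proof}

For $C_2=M_2$ this gives $c_*=2\lim_{T\to\infty}T^{-1}\sup\log^+\|U^{-1}\|$. The threshold is then twice the strongest contraction exponent of the reduced flow, or zero if there is no contraction, however the frequencies vary.

\section{A detailed example: Two stiff modes that exchange their roles}

In \eqref{class}, let $F=0$ and let the reduced equation be $\ddot x+c_1\dot x+x=0$, with $0<c_1<2$. Let $\K$ be a closed ball about $u=0$ times $\R$, and choose
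\[
M_2=I,\qquad K_2=\begin{pmatrix}2+\sin t&\kappa\\ \kappa&2-\sin t\end{pmatrix},\qquad
C_2=\begin{pmatrix}1+b\sin t&0\\0&1-b\sin t\end{pmatrix},
\]
with $0\le\kappa<1$ and $0<b<1$. Then $\log^+\|U^{-1}\|=c_1T/2+\mathcal O(1)$. The lower frequency always has the smaller modal damping, equal to $1-b\sin^2t/\sqrt{\sin^2t+\kappa^2}$. Proposition \ref{prop} gives
\[
c_*(\kappa)=c_1\Big(1-\frac b{2\pi}\int_0^{2\pi}\frac{\sin^2t\,dt}{\sqrt{\sin^2t+\kappa^2}}\Big)^{-1},\qquad c_*(0)=\frac{c_1}{1-2b/\pi}.
\]

For $\kappa>0$ the frequencies are separated, so an SFD exists exactly when $c>c_*(\kappa)$. For $\kappa=0$ they cross, and the two oscillators decouple. Each has mean modal damping $1$. Lemma \ref{lem:upper} below, applied to each separately, shows that $y=\dot y=0$ satisfies (S1)--(S2) for all $c>c_1$.

In the range $c_1<c<c_*(0)$, this SFD is destroyed by every sufficiently small coupling $\kappa>0$. The coupling lets energy pass at each crossing to the oscillator that is about to be the less damped. Thus the word ``persistent'' cannot be dropped from Theorem \ref{thm:persist}, and paths must be allowed to change branches.

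\section{Conclusions}

For passive stiff modes, the sign of $\gamma_1$ decides whether a persistent SFD exists. No condition on resonances, multiplicities or crossings is needed. For the systems \eqref{class}, the reduction holds from damping ratios of order one down to an exact threshold of order $\e$ or less.

We have not determined when an individual system with crossing frequencies has a non-persistent SFD. The last example shows that this can depend discontinuously on the coefficients. Our negative results concern manifolds that satisfy (S1)--(S2), and do not exclude invariant manifolds that violate the rate condition. We also do not claim that the basin radius $\rho\ell$ is optimal.

\appendix

\section{Appendix: Two linear estimates}

Write a dissipative matrix as $J=iH-D$, with $H$ Hermitian and $D\ge0$. If $J\xi=i\omega\xi$, then $D\xi=0$, and so $H\xi=\omega\xi$ and $J^*\xi=-i\omega\xi$. We call such a $\xi$ \emph{undamped}. It follows that imaginary eigenvalues are semisimple, and that their eigenspaces are mutually orthogonal and reduce $J$. Let $\Pi_\omega$ be the orthogonal projections onto these eigenspaces. On the orthogonal complement of their sum, $e^{\tau J}\to0$ as $\tau\to\infty$.

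A path is a continuous selection of eigenvalues of $H(t)$. By Weyl's inequality it is Lipschitz, with constant $\sup\|\dot H\|$. Finally, $\beta$ is upper semicontinuous in $(J,B,\omega)$ if we set $\beta=-\infty$ when $i\omega$ is not an eigenvalue.

\subsection{Upper bound through arbitrary crossings}

\begin{lem}\label{lem:upper}
Let $J_n\to J$ in $C^1([0,T])$, with $J_n$ dissipative. Let $B_n\to B$ in $C^0([0,T])$ and $\e_n\to0$. Then the time-$T$ propagators $\Phi_n$ of $\e_n^{-1}J_n+B_n$ satisfy
\[
\limsup_{n}\|\Phi_n\|\le\exp\Big(\sup_{\text{paths}}\int_0^T\beta(t,\omega(t))\,dt\Big).
\]
\end{lem}

\begin{proof}
Take solutions $p_n$ with $|p_n(0)|=1$ and $|p_n(T)|=\|\Phi_n\|$, along a subsequence that realizes the $\limsup$. They are bounded, by dissipativity. We pass freely to further subsequences, so that $p_np_n^*$ converges weak-$*$ in $L^\infty$ to some $\varrho\ge0$. Since
\[
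\e_n\tfrac{d}{dt}(p_np_n^*)=J_np_np_n^*+p_np_n^*J_n^*+\mathcal O(\e_n),
\]
we have $J\varrho+\varrho J^*=0$ almost everywhere. Thus $\varrho=e^{\tau J}\varrho e^{\tau J^*}$, and averaging over $\tau>0$ gives
\begin{equation}\label{pinch}
\varrho=\sum_\omega\Pi_\omega\varrho\Pi_\omega .
\end{equation}
Also, for $t>0$ and any fixed $\tau$, we have $p_n(t)=e^{\tau J(t)}p_n(t-\e_n\tau)+o(1)$. Hence every limit point of $p_n(t)$ lies in the span of the undamped eigenvectors of $J(t)$.

Fix $\delta>0$. For $s\in[0,T]$, surround each imaginary eigenvalue $i\omega$ of $J(s)$ by a small disc, which we call a \emph{cluster}. Choose a neighborhood $I_s$ of $s$, of length less than $\delta$, such that for $t\in I_s$:
\begin{itemize}
\item the disjoint discs contain all imaginary eigenvalues of $J(t)$, and no eigenvalue lies on their boundaries;
\item any imaginary eigenvalue $i\omega'$ in the disc of $i\omega$ satisfies $|\omega'-\omega|\le\sup\|\dot H\|\,|t-s|$ and $\beta(t,\omega')\le\beta(s,\omega)+\delta$.
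\end{itemize}
We also require $0\notin I_s$ for $s>0$. Cousin's lemma gives a partition $0=t_0<\dots<t_q=T$ with $[t_j,t_{j+1}]\subset I_{s_j}$, where $s_j$ is one of the two endpoints. Necessarily $s_0=0$.

On $[t_j,t_{j+1}]$, let $P_n,P$ be the Riesz projections of $J_n,J$ for the cluster of $i\omega$, and let $b=\beta(s_j,\omega)+\delta$. Since $P_n$ commutes with the dissipative matrix $J_n$,
\[
\tfrac12\tfrac{d}{dt}\big(e^{-2bt}|P_np_n|^2\big)\le e^{-2bt}\re\ip{(\dot P_n+P_nB_n-bP_n)p_n}{P_np_n}.
\]
By \eqref{pinch}, the weak limit of the right-hand side is a nonnegative combination of the values of the limiting quadratic form on undamped eigenvectors $\xi$. If $P\xi=0$, the value is zero. Otherwise $P\xi=P^*\xi=\xi$, and $P\dot PP=0$ shows that the value is $\re\ip{B\xi}\xi-b|\xi|^2\le0$.

Put $m_j(\omega)=\lim_n|\Pi_\omega(t_j)p_n(t_j)|^2$. At each node, $\lim_n|P_np_n|^2$ is the sum of $m_j$ over the cluster. This follows from orthogonality when $j>0$, and from $s_0=0$ when $j=0$. Therefore
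\[
\sum_{\text{cluster}}m_{j+1}\le e^{2b(t_{j+1}-t_j)}\sum_{\text{cluster}}m_j .
\]
Call a sequence of imaginary eigenvalues at the nodes a \emph{chain} if consecutive terms share a cluster. Its weight is the product of the corresponding exponential factors. Let $V_j(\omega)$ be the largest weight of a chain from $(t_j,\omega)$ to time $T$, or zero if there is none. Then $\sum_\omega V_j(\omega)m_j(\omega)$ is nonincreasing in $j$. So $\lim|p_n(T)|^2$ is at most the largest weight of a complete chain.

The chains are uniformly Lipschitz. As $\delta\to0$, maximizing chains, if they exist, converge along a subsequence to a path. Upper semicontinuity of $\beta$ and Fatou's lemma finish the proof.
\end{proof}

\subsection{Lower bound along a simple eigenvalue}

\begin{lem}\label{lem:lower}
Assume (B1)--(B3), and let $\mathcal M_\e$ satisfy (S1) over $\K^r$. Let $(A,J,B)$ be a uniform limit of data of segments of duration $T$ in $\K^{r/2}$. Let $\omega$ be a path along which $i\omega(t)$ is simple. Then there are trajectory segments in $\mathcal M_\e$, of duration $T$, along which
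\[
U_\e\to U,\qquad\liminf_{\e\to0}\|\Phi_\e\|\ge c_W\exp\int_0^T\beta(t,\omega(t))\,dt .
\]
The constant $c_W>0$ depends only on the bounds for $W^{\pm1}$.
\end{lem}

\begin{proof}
Invariance and (S1) give $g(u,h_\e,t;\e)=\e\dot Z_0+o(\e)$, so $h_\e=Z_0+\e Z_1+o(\e)$. In the frame $W$, the normal generator is therefore $\e^{-1}J(u,t)+B(u,t)+o(1)$.

For each $\e$, choose a reduced segment $u_0$ whose datum is within $\e^2$ of the limit. Let $u_\e$ be the model trajectory with the same initial point. Then $u_\e-u_0=\mathcal O(\e)$ in $C^1$, and $U_\e\to U$. The normal equation becomes
\[
\dot p=\big(\e^{-1}J(t)+B(t)+E(t)+o(1)\big)p,\qquad E=\e^{-1}\big(J(u_\e,t)-J(u_0,t)\big),
\]
where $E$ is bounded in $C^1$.

Let $\xi(t)$ be a smooth unit eigenvector along the path. For fixed $t$, the function $u\mapsto-\re\ip{J(u,t)\xi}\xi$ is nonnegative, has bounded second derivatives, and is $\mathcal O(\e^2)$ at $u_0$. Its gradient at $u_0$ is thus $\mathcal O(\e)$, and so $\re\ip{E\xi}\xi=\mathcal O(\e)$.

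Write $(B+E)^*\xi+\dot\xi=\bar b\,\xi+\xi'$ with $\xi'\perp\xi$. Then $\re b=\beta+\mathcal O(\e)$. By simplicity, $(J^*+i\omega)\zeta=-\xi'$ has a solution $\zeta\perp\xi$ that is bounded in $C^1$. The solution with $p(0)=\xi(0)$ is bounded, and $a=\ip p{\xi+\e\zeta}$ satisfies $\dot a=(i\omega/\e+b)a+o(1)$. Hence $|p(T)|\ge\exp\int_0^T\beta\,dt-o(1)$.
\end{proof}

\section{Appendix: Proof of the main result}\label{app:main}

\subsection{Coordinates near the formal slow manifold}

Let $p=W\big(z-\sum_{j\le N}\e^jZ_j\big)$. Taylor expansion of \eqref{sys} gives
\[
\dot u=f_0+\mathcal F,\qquad\dot p=(\e^{-1}J+B)p+\mathcal G,
\]
where, for small $|p|$,
\begin{equation}\label{rem}
\begin{aligned}
\mathcal F,\ \p_u\mathcal F&=\mathcal O(\e+|p|),&\p_p\mathcal F&=\mathcal O(1),\\
\mathcal G,\ \p_u\mathcal G&=\mathcal O(\e^N+\e|p|+|p|^2/\ell),\qquad&\p_p\mathcal G&=\mathcal O(\e+|p|/\ell).
\end{aligned}
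\end{equation}
Choose $T$ with $\Gamma_0(T)<-\Lambda T$ and $\Gamma_k(T)<-\log8$.

\subsection{A one-step estimate and localization}

\begin{lem}\label{lem:step}
There is $\nu>0$ with the following property. Let $\e<\nu$, and let $u(t)$ be a $C^1$ curve of duration $T$ with graph in $\K^\nu$ and $|\dot u-f_0|\le\nu$. Let $E_1(t),E_2(t)$ be continuous, with norms at most $\nu$. Then the time-$T$ propagators $a$ of $A+E_1$ and $d$ of $\e^{-1}J+B+E_2$ along this curve satisfy
\begin{equation}\label{step}
\|d\|\le e^{-\Lambda T},\qquad\|d\|\max\{1,\|a^{-1}\|\}^k\le\tfrac18 .
\end{equation}
\end{lem}

\begin{proof}
Otherwise take counterexamples with $\nu_n\to0$. The curves are $\mathcal O(\nu_n)$-close to reduced segments, so a subsequence of their data converges to an element of $\X_T$. The matrices $J$ converge in $C^1$, because $\p_tJ+\p_uJ\,f_0$ is uniformly Lipschitz along the curves and $\dot u-f_0\to0$. Lemma \ref{lem:upper} now contradicts the choice of $T$.
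\end{proof}

Put $r=\nu/5$. Take regular cutoffs $\chi,\psi$ of $(u,t)$, with values in $[0,1]$, such that $\psi=0$ on $\K^r$, $\psi=1$ off $\K^{2r}$, $\chi=1$ on $\K^{3r}$ and $\chi=0$ off $\K^{4r}$. The system
\begin{equation}\label{mod}
\dot u=\chi(f_0+\mathcal F),\qquad\dot p=\mathcal Lp+\chi\mathcal G,\qquad\mathcal L=\chi(\e^{-1}J+B)-\kappa\psi I,
\end{equation}
is defined for all $(u,t)$ and agrees with the original one over $\K^r$.

For large $\kappa$, the bounds \eqref{step} hold for the propagators of $\p_u(\chi f_0)+E_1$ and $\mathcal L+E_2$ along \emph{every} curve with $|\dot u-\chi f_0|\le\nu$. Indeed, if the curve stays in $\K^{3r}$, Lemma \ref{lem:step} applies and the term in $\kappa$ only helps. If it does not, it spends at least a fixed time $\tau_0>0$ outside $\K^{2r}$. Dissipativity then gives $\|d\|\le Ce^{-\kappa\tau_0}$, while $\|a^{-1}\|\le C$, with $C$ independent of $\kappa$. We fix such a $\kappa$ and work with \eqref{mod}.

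\subsection{Existence and smoothness of the slow manifold}

Solutions that start in the tube $|p|\le\e^2$ satisfy $|p|\le C\e^2$ for time $T$. By \eqref{rem} and \eqref{step},
\begin{equation}\label{tube}
|p(t_0+T)|\le\tfrac18|p(t_0)|+C\e^N ,
\end{equation}
so the time-$T$ map sends the tube into itself. Along such solutions, the $u$-derivative of the $p$-equation is $\mathcal O(\e)$. Gronwall's inequality shows that the derivative of the time-$T$ map is
\[
\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix}
=\begin{pmatrix}a+\mathcal O(\e)&\mathcal O(1)\\\mathcal O(\e)&d+\mathcal O(\e)\end{pmatrix},
\]
with $a,d$ as in \eqref{step}.

Consider smooth graphs over $\R^{2s}$ that lie in the tube and have slope $\|L\|\le\e^{1/2}$. On such a graph, the $u$-component of the time-$T$ map is a local diffeomorphism at bounded distance from the identity. It is therefore proper, and hence a global diffeomorphism. So the image is again a graph. Its slope is
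\[
L^+=(\mathsf c+\mathsf dL)(\mathsf a+\mathsf bL)^{-1},\qquad\|L^+\|\le\e^{1/2}.
\]
The vertical distance of any point of the tube from the graph is multiplied by at most $\frac18+C\e^{1/2}\le\frac14$.

Let $\hat h^n(\cdot,t)$ be the image at time $t$ of the zero graph at time $t-nT$. These graphs converge uniformly to a graph $\hat h(\cdot,t)$, and $\hat h=\mathcal O(\e^N)$ by \eqref{tube}. The limit consists of exactly those points whose backward orbit lies in the tube at all times $t-nT$. Orbits on it satisfy $|p|=\mathcal O(\e^N)<\e^2$ at all times. Hence the family $\hat h(\cdot,t)$ is invariant.

For $1\le j\le k$ and small $\e$, \eqref{step} gives
\begin{equation}\label{bunch}
\|\mathsf d-L^+\mathsf b\|\max\{1,\|(\mathsf a+\mathsf bL)^{-1}\|\}^j\le\tfrac14 .
\end{equation}
For $j=1$, this says that $L\mapsto L^+$ contracts by the factor $\frac14$. The slope of $\hat h^n$ is obtained by composing these contractions along a backward orbit. For fixed $\e$, any fixed number of the most recent points of that orbit converge as $n\to\infty$, uniformly in $u$. The slopes are therefore uniformly Cauchy.

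For $2\le j\le k$, the $j$th derivative of a graph transforms by an affine map. Its linear part has norm at most $\frac14$ by \eqref{bunch}, and its coefficients involve only lower derivatives. The same argument applies by induction. Thus $\hat h$ is $C^k$ in $u$, and by invariance it is $C^k$ in $(u,t)$.

Set $h_\e=\sum_{j\le N}\e^jZ_j+W^{-1}\hat h$ on $\K^r$. This proves (ii), and $\p_uh_\e\to\p_uZ_0$. The identity $\p_th_\e=\e^{-1}g-\p_uh_\e f$ then gives $\p_th_\e\to\p_tZ_0$, so (S1) holds. The one-step normal and tangential propagators are $\mathsf d-L^+\mathsf b$ and $\mathsf a+\mathsf bL$. Hence \eqref{bunch} gives (S2), with rate $T^{-1}\log4$. This proves (i).

\subsection{Convergence to the reduced trajectories}

Let $e=p-\hat h(u,t)$. While $|e|\le C\rho\ell$, the invariance of $\hat h$ and \eqref{rem} give
\[
\dot e=\big(\mathcal L+\mathcal O(\rho+\e^{1/2})\big)e,\qquad|\dot u-\chi f_0|=\mathcal O(\rho+\e).
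\]
For small $\rho$ and $\e$, the one-step estimate therefore applies. Let $u_n,e_n$ be the values at $t_0+nT$. Let $a_n$ be the propagator of $\p_u(\chi f_0)$ along the $n$th step, and $\lambda_n=\max\{1,\|a_n^{-1}\|\}$. Put $\theta_n=\min\{e^{-\Lambda T},1/(8\lambda_n)\}$. Then $|e_{n+1}|\le\theta_n|e_n|$. In particular, the solution stays in the region considered, and $|e_n|\le\bar e_n:=|e(t_0)|\prod_{j<n}\theta_j$.

Let $\varphi_n$ be the $n$th time-$T$ map of the model on $\hat h$. Then $|u_{n+1}-\varphi_n(u_n)|\le C\bar e_n$. For small $\rho$ and $\e$, the map $\varphi_n^{-1}$ is $2\lambda_n$-Lipschitz on a ball of fixed small radius about $u_{n+1}$. If $|u'-u_{n+1}|\le R\bar e_{n+1}$, then
\[
|\varphi_n^{-1}(u')-u_n|\le2\lambda_n(R\theta_n+C)\bar e_n\le R\bar e_n
\]
for a suitable constant $R$, since the $\lambda_n$ are bounded.

The closed balls of radius $R\bar e_n$ about $u_n$ thus pull back to a nested sequence of compact sets. A common point starts a model trajectory with $|u_R(t_0+nT)-u_n|\le R\bar e_n$ for all $n$. Gronwall's inequality covers the intermediate times. For small $\rho$, the trajectory $u_R$ stays over $\K^r$ as long as $u$ stays over $\K^{r/2}$. This proves (iii). \qed

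\section{Appendix: Realizing a path by a small perturbation}

In this appendix, $v$ is the displacement from a reduced trajectory, and a superscript $\circ$ denotes evaluation at $v=0$. A smooth function of $t$ is \emph{flat} on a set if it vanishes there together with all its derivatives.

\begin{lem}\label{lem:smooth}
Let $J(v,t)$, for $|v|\le1$ and $0\le t\le T$ with $T>2$, be a smooth family of real dissipative matrices. Let $B(t)$ be continuous, and let $\omega>0$ be a path for $J^\circ$. For every $k$ and $\delta>0$, there is a smooth real dissipative family $\tilde J$ with $\|\tilde J-J\|_{C^k}<\delta$, such that $\tilde J^\circ$ has a path $\tilde\omega$ of simple eigenvalues on $[1,T-1]$ with
\[
\int_1^{T-1}\tilde\beta(t,\tilde\omega(t))\,dt\ge\int_0^T\beta(t,\omega(t))\,dt-\delta-4\sup\|B\|.
\]
\end{lem}

\subsection{Reduction to a local statement}

The multiplicity $m(t)$ of $i\omega(t)$ is upper semicontinuous. It is therefore locally constant on an open dense set $\U\subset(0,T)$. On $\U$, the path $\omega$ is smooth and its eigenspaces form a smooth bundle.

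Say that $a<b$ in $\U$ are \emph{joined} if the following holds for every tolerance $(k,\delta)$. There are a smooth real dissipative $\tilde J$, a smooth $\tilde\omega>0$ and a smooth unit vector $\xi$ on $[a,b]$, with $\tilde J^\circ\xi=i\tilde\omega\xi$, such that:
\begin{description}
\item[(a)] $\|\tilde J-J\|_{C^k}<\delta$, and $\tilde J=J$, $\tilde\omega=\omega$ near $a$ and $b$;
\item[(b)] $\int_a^b\re\ip{B\xi}\xi\,dt>\int_a^b\beta(t,\omega(t))\,dt-\delta$.
\end{description}
We shall use an elementary fact.
\begin{description}
\item[($*$)] A smooth complex bundle over an interval has smooth unit sections, with prescribed germs at the ends, for which $\int\re\ip{B\xi}\xi$ is arbitrarily close to the integral of its fiberwise maximum.
\end{description}
To see this, connect piecewise constant sections by short arcs in the unit sphere. In particular, joinings can be concatenated at points of $\U$.

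It suffices to show that any two points of $\U$ are joined. Indeed, join some $a<1$ to some $b>T-1$. Then subtract from $\tilde J$ a tiny multiple of $I-\xi\xi^*-\bar\xi\bar\xi^*$, cut off in time outside $[1,T-1]$. This makes $i\tilde\omega$ simple and proves the lemma.

By concatenation, we may work on a short open interval. There $H^\circ$ has a smooth spectral subbundle $V$ whose eigenvalues are positive and include $\omega(t)$. Since $\overline{H^\circ}=-H^\circ$, we have $V\perp\bar V$. Let $J_V$ be the compression of $J^\circ$ to $V$. It is dissipative, and its undamped eigenvectors are those of $J^\circ$ that lie in $V$. On this interval we add one more condition to the definition of joining:
\begin{description}
\item[(c)] $\xi(t)$ lies in the sum of the generalized eigenspaces of $J_V(t)$ for eigenvalues within $\delta$ of $i\omega(t)$.
\end{description}
Let $\mathcal B$ be the set of times that have no neighborhood in which all pairs from $\U$ are joined. It is closed and, by ($*$), disjoint from $\U$. If $a,b\in\U$ and $[a,b]$ misses $\mathcal B$, then $a$ and $b$ are joined. We must show that $\mathcal B$ is empty.

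\subsection{Removing a flat error}

Let $\mathcal Z$ be a compact set of times. Let $E\subset V$ be a smooth subbundle with orthogonal projection $\Pi$, and $\Omega$ a smooth Hermitian operator on $E$. Suppose that $(J_V-i\Omega)\Pi$ is flat on $\mathcal Z$. Put $P=\Pi+\bar\Pi$ and $Q=I-P$, which are real orthogonal projections.

Then $\Pi D^\circ\Pi$ is flat on $\mathcal Z$. As $D^\circ\ge0$, so are $D^\circ P$, $(J^\circ-i\Omega)\Pi$ and $(J^{\circ*}+i\Omega)\Pi$. So is $P(\p_vD)^\circ P$, because the gradient of a nonnegative $C^2$ function is bounded by a multiple of its square root at interior points.

For small $h>0$, put $\alpha=h^{k+1}$ and
\[
J^h=J+\big(i\Omega\Pi+\overline{i\Omega\Pi}+QJ^\circ Q-J^\circ\big)+P\big(v\cdot(\p_vD)^\circ\big)P-\alpha\big(Q+|v|^2I\big).
\]
Then $J^h$ is real, and $(J^h)^\circ=i\Omega$ on $E$. Let $\chi_h(t)\in[0,1]$ equal $1$ within distance $h$ of $\mathcal Z$ and $0$ beyond distance $2h$, with $j$th derivative $\mathcal O(h^{-j})$. The second and third terms of $J^h$ are flat on $\mathcal Z$, so
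\begin{equation}\label{flat}
\|\chi_h(J^h-J)\|_{C^k}=\mathcal O(h).
\end{equation}

We claim that $J^h$ is dissipative on the support of $\chi_h$ for small $h$. Its dissipation matrix is $\hat D+\alpha(Q+|v|^2I)$, where
\[
\hat D=D-(D^\circ-QD^\circ Q)-P\big(v\cdot(\p_vD)^\circ\big)P\ge-\tau I
\]
and $\tau$ is smaller than any power of $h$. The claim is clear if $|v|\ge\alpha^2$.

If $0<|v|<\alpha^2$, split a real vector into its $P$- and $Q$-parts $p$ and $q$. Taylor's formula gives
\[
\ip{\hat D(p+q)}{p+q}=\ip{D^\circ q}q+2\ip{(v\cdot\p_vD)^\circ p}q+\tfrac12\ip{(\p_v^2D)^\circ[v,v]p}p+\mathcal O(|v|)\big(|q|^2+|v|^2|p|^2\big).
\]
The first three terms are homogeneous of degree two in $(v,q)$. Scale $(v,q)$ up until $|v|=\alpha^2$, apply $\hat D\ge-\tau I$ there, and scale back. This gives
\[
\ip{\hat D(p+q)}{p+q}\ge-C(\alpha^2+\tau\alpha^{-4})\big(|q|^2+|v|^2|p|^2\big),
\]
which the term $\alpha(Q+|v|^2I)$ dominates. The case $v=0$ follows by continuity, and the claim is proved.

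\subsection{Gluing}

Let $a<b$ lie in $\U$, and suppose that the construction above applies to $\mathcal Z=\mathcal B\cap[a,b]$. Choose $h$ small. Cover $\mathcal Z$ by the interiors of finitely many disjoint intervals $[a_i,b_i]\subset\{\chi_h=1\}$ with endpoints in $\U$.

The remaining intervals of $[a,b]$ miss $\mathcal B$. Join their endpoints by families $J'$ with eigenvectors $\xi$, using a tolerance that is chosen after $h$ and is much smaller. Put $J'=J$ on each $[a_i,b_i]$, and set
\[
\tilde J=(1-\chi_h)J'+\chi_hJ^h .
\]
This family is real and dissipative, and it satisfies (a) by \eqref{flat}. If $\xi$ lies in $E$ and is an eigenvector of $\Omega$, then it is also an undamped eigenvector of $\tilde J^\circ$. It then remains to continue $\xi$ across each $[a_i,b_i]$, where $\tilde J^\circ=i\Omega$ on $E$.

In both cases below, $E$ is $J_V$-invariant and its eigenvalues approach $i\omega(t)$ near $\mathcal Z$. Hence (c) holds for the result when $h$ is small.

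\subsection{The set $\mathcal B$ has no isolated point}

Suppose that $t_0\in\mathcal B$ is isolated. We first construct a bundle $E^+$ near $t_0$, starting from $E=V$. Given a smooth invariant bundle $E$, let
\[
X=J_V|_E-i\,\frac{\operatorname{Im}\operatorname{tr}J_V|_E}{\dim E}\,I .
\]
If $X$ is flat at $t_0$, stop. Otherwise $X=(t-t_0)^jX_1$ with $X_1(t_0)\ne0$. For $t>t_0$, the path provides a continuous imaginary eigenvalue of $X_1(t)$. It converges to an imaginary eigenvalue of $X_1(t_0)$.

That limit is semisimple, since $X_1(t_0)$ is dissipative. Its multiplicity is less than $\dim E$, since $X_1(t_0)$ is nonzero and has real trace. Replace $E$ by the corresponding Riesz subbundle of $X_1(t)$, and repeat.

The process ends with a smooth invariant bundle $E^+$ near $t_0$ and a smooth real function $\omega^+$, such that $J_V|_{E^+}-i\omega^+$ is flat at $t_0$. For $t>t_0$, the space $E^+(t)$ is a sum of full generalized eigenspaces of $J_V(t)$, including that of $i\omega(t)$. In the same way, we obtain $E^-$ and $\omega^-$ from the side $t<t_0$, where $X_1$ or $-X_1$ is dissipative.

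Take $a<t_0<b$ in $\U$ close to $t_0$, and $\mathcal Z=\{t_0\}$. In the gluing, condition (c) with a small tolerance forces $\xi\in E^-$ to the left of $t_0$, and $\xi\in E^+$ to the right. If the two constructions make the same choices throughout, then $E^+=E^-$. We take this bundle as $E$, put $\Omega=\omega^+I$, and continue $\xi$ by ($*$).

Otherwise $E^+\cap E^-=0$, and $\omega^+-\omega^-$ vanishes at $t_0$ to a finite order. The product $(\omega^+-\omega^-)\Pi^+\Pi^-$ is flat at $t_0$, and hence so is $\Pi^+\Pi^-$. Put $E=E^+\oplus E^-$ and
\[
\hat E^-=\begin{cases}E^-,&t\le t_0,\\E\ominus E^+,&t\ge t_0,\end{cases}\qquad\hat E^+=E\ominus\hat E^- .
\]
These bundles are smooth and orthogonal, and $\hat E^+=E^+$ for $t\ge t_0$. Let $\Omega=\omega^\pm$ on $\hat E^\pm$. Then $(J_V-i\Omega)\Pi$ is flat at $t_0$, and the gluing applies.

On the one remaining interval $[a_1,b_1]$, extend the left and right parts of $\xi$ to unit sections $\xi^\mp$ of $\hat E^\mp$. On their span, $\Omega=\operatorname{diag}(\omega^-,\omega^+)$. Let $\Delta=\omega^--\omega^+$, and pick $t_1\in(a_1,t_0)$ with $\Delta(t_1)\neq0$. We modify this $2\times2$ matrix in two steps.
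\begin{itemize}
\item Add to $\omega^-$ a small bump supported in $(t_1,b_1)$, so that $\Delta(t_0)\Delta(t_1)<0$.
\item Add a small nonnegative off-diagonal entry supported in $(t_1,t_0)$, positive at all zeros of the new $\Delta$ in that interval.
\end{itemize}
The two eigenvalues are now distinct on $[t_1,t_0]$. The smooth eigenvector that starts at $\xi^-$ ends at $\pm\xi^+$, and the sign is immaterial. Together with its complex conjugate, this change is a real skew-symmetric perturbation of $\tilde J$, as small in $C^k$ as we wish. The interval $[a_1,b_1]$ costs only $\mathcal O(h)$ in (b).

Thus $a$ and $b$ are joined, which contradicts $t_0\in\mathcal B$.

\subsection{The set $\mathcal B$ is empty}

Suppose not, and take $t_0\in\mathcal B$ at which $m$ attains its minimum over $\mathcal B$. By upper semicontinuity, $m=m(t_0)$ on $\mathcal B$ near $t_0$. Let $E$ be the Riesz bundle of $J_V$ that continues the eigenspace of $i\omega(t_0)$. Let $\Omega$ be the scalar $\operatorname{Im}\operatorname{tr}(J_V|_E)/\dim E$.

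Then $J_V|_E-i\Omega$ vanishes on $\mathcal B$ near $t_0$. It is flat there, because $\mathcal B$ has no isolated points. So the gluing applies to any $a<b$ in $\U$ near $t_0$, and (c) forces $\xi\in E$. We continue $\xi$ across each $[a_i,b_i]$ by ($*$). Condition (b) holds because $E(t)$ contains the eigenspace of $i\omega(t)$.

Hence $t_0\notin\mathcal B$, a contradiction. Lemma \ref{lem:smooth} is proved. \qed

\section{Appendix: Proofs of Theorems \ref{thm:persist} and \ref{thm:simple}}\label{app:sharp}

\subsection{Persistence}

Let $\Gamma_1(T)<0$. Suppose that there are $(2,\delta_n)$-perturbations with $\delta_n\to0$ and $\tilde\Gamma_1(T)\ge0$. A subsequence of their nearly maximizing data converges uniformly to an element of $\X_T$. The associated paths are uniformly Lipschitz, so a further subsequence converges to a path. Upper semicontinuity and Fatou's lemma give $\Gamma_1(T)\ge0$, a contradiction. This proves Theorem \ref{thm:persist}(i), and persistence follows from Theorem \ref{thm:main}.

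\subsection{Choice of a destabilizing perturbation}

Now let $\gamma_1\ge0$, so that $\Gamma_1(T)\ge0$ for all $T$. Fix $k\ge2$ and small numbers $0<\delta'\ll\sigma\ll\delta$. Define the \emph{score} of a datum of duration $T$ with a path as
\[
\int_0^T\beta\,dt+\log^+\|U^{-1}\|+\tfrac12\sigma T .
\]
The score is subadditive under subdivision and is at most $CT$. For each $T$, some element of $\X_T$ has a path of score at least $\sigma T/2-1$. By (B2) and conjugation, we may take this path to be positive.

Given $R$, pass to a subsequence of the approximating segments whose initial times converge in $[-\infty,\infty]$. After deleting a window of duration at most $2R+2$, we are left with at most two pieces, each approximated by segments at times outside $[-R,R]$. One of them has score at least $\sigma T/4-C_R$. We can therefore choose, inductively, limit data $X_n$ of score at least $n$ and duration greater than $2$. Each $X_n$ is approximated arbitrarily well by segments in $\K^{1/n}$ whose time intervals avoid those already used.

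Along a subsequence of these segments $u_0$, the families $J(u_0(t)+v,t)$ converge in $C^\infty$ for $v$ in a fixed ball. Apply Lemma \ref{lem:smooth} to the limit, after rescaling $v$. Then select one segment far along the subsequence. Near it, replace $J$ by a convex combination of $J$ and the family given by the lemma. We use a cutoff with uniformly bounded derivatives that equals $1$ along the segment, except during its first and last unit of time. The change can be made smaller than $\delta'$ in $C^{k+n}$.

Doing this for all $n$ produces a regular dissipative $\tilde J$ on $\mathcal D_0$ with $\|\tilde J-J\|_{C^k}\le\delta'$. On each shortened segment, $\tilde J$ has a path of simple eigenvalues. Computed with the original $A$ and $B$, its score is at least $n-C$.

\subsection{Realization by a linear force}

Put
\[
R=W^{-1}(\tilde J-J)W,\qquad\mathsf E=\begin{pmatrix}0&0\\I&0\end{pmatrix},\qquad Y=I+\mathsf ER,\qquad\tilde J_0=Y(J_0+R)Y^{-1},\qquad\tilde W=WY^{-1}.
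\]
Then $\tilde W\tilde J_0\tilde W^{-1}=\tilde J$. The first block row of $Y(J_0+R)$ equals the second block row of $Y$. Hence $\tilde J_0$ has first block row $(0\ \ I)$, as $J_0$ does. It follows that $I+[\mathsf E,\tilde J_0]$ has zero first block row. Therefore
\[
\tilde g=g+\big(\tilde J_0-J_0+\e\sigma(I+[\mathsf E,\tilde J_0])\big)(z-Z_0)
\]
changes only $P_2$. It defines a $(k,\delta)$-perturbation with the same $Z_0$ and $f_0$. By \eqref{data},
\[
\tilde B=B+\sigma\big(I+[\tilde W\mathsf E\tilde W^{-1},\tilde J]\big)+\mathcal O(\delta').
\]
The quadratic form of a commutator with $\tilde J$ vanishes on undamped eigenvectors. So passing from $B$ to $\tilde B$ raises $\beta$ by at least $\sigma/2$. On the $n$th shortened segment, the perturbed system thus satisfies
\[
\int\tilde\beta\,dt+\log^+\|U^{-1}\|\ge n-C .
\]
If it admitted an SFD over some $\K^r$, then Lemma \ref{lem:lower} and (S2) would bound the left-hand side independently of $n$, once $1/n<r/2$. This contradiction proves Theorem \ref{thm:persist}(ii). \qed

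\subsection{Separated frequencies}

Suppose that an SFD exists over $\K^r$. For a point of $\K^{r/2}$ and fixed $\tau>0$, we have $\Phi_\e(t+\e\tau,t)\to e^{\tau J_0}$. So (S2) gives $\|e^{\tau J_0}\|\le C$ for all $\tau>0$, and (a) follows.

Next we derive (B3) from (a). Fix a point near $\K$, and consider the eigenvalues $\lambda_j$ with real part greater than $-d/2$ there. They and their spectral projections $\Pi_j$ continue smoothly over a ball of uniform radius. With $\Pi_s=I-\sum_j\Pi_j$, the matrix
\[
S=\sum_j\Pi_j^*\Pi_j+\int_0^\infty\Pi_s^*e^{\tau J_0^T}e^{\tau J_0}\Pi_s\,d\tau
\]
is real, regular and uniformly positive definite on that ball. It satisfies
\[
SJ_0+J_0^TS=2\sum_j\re\lambda_j\,\Pi_j^*\Pi_j-\Pi_s^*\Pi_s\le0 .
\]
A uniform partition of unity preserves this inequality, and we take $W=S^{1/2}$.

Conditions (a) and (b) are now sufficient by Theorem \ref{thm:main}. Conversely, all paths of all data in $\X_T$ consist of simple eigenvalues. Lemma \ref{lem:lower} and (S2) therefore give $\Gamma_1(T)\le C-\Lambda T$ for all $T$, so $\gamma_1<0$.

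Finally, linearizing the estimate in Theorem \ref{thm:main}(iii) gives $\|\Phi_\e(t,t_0)\|\le Ce^{-\Lambda(t-t_0)}$. Lemma \ref{lem:lower} then forces $\gamma_0\le-\Lambda$. \qed

\section{Appendix: Proof of Proposition \ref{prop}}\label{app:prop}

Here $P_2=M_2^{-1}\big(F-K_2\eta-\e(cC_2+\dot M_2)\dot y\big)$, and $G_0$ does not depend on $\dot x$. Thus
\[
B_0=\operatorname{diag}\big(0,-M_2^{-1}(cC_2+\dot M_2)\big).
\]
The eigenvectors of $J$ are $\xi=W(a,i\omega a)$ with $K_2a=\omega^2M_2a$, and for them
\begin{equation}\label{modal}
\frac{\re\ip{B\xi}\xi}{|\xi|^2}=-\frac c2\,\frac{a^*C_2a}{a^*M_2a}+\frac{a^*(\dot K_2-\omega^2\dot M_2)a}{4\omega^2\,a^*M_2a}.
\end{equation}

Along a path, $\mathcal Q=K_2-\omega^2M_2$ is Lipschitz and Hermitian. For almost every $t$, it is differentiable at $t$, and there are $t_n\to t$, $t_n\ne t$, at which its kernel has the same dimension as at $t$. Any $a\in\ker\mathcal Q(t)$ is then a limit of vectors $a_n\in\ker\mathcal Q(t_n)$. From $a^*(\mathcal Q(t_n)-\mathcal Q(t))a_n=0$ we get $a^*\dot{\mathcal Q}a=0$. So the last term in \eqref{modal} equals $\dot\omega/(2\omega)$ almost everywhere. Its integral is bounded independently of $T$, which proves (i).

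The function $\mu$ lies between two positive constants. Hence $\gamma_1(c)$ is continuous and strictly decreasing, with $\gamma_1(0)\ge0$ and $\gamma_1(c)\to-\infty$. Statement (ii) follows from Theorems \ref{thm:persist} and \ref{thm:simple}.

For (iii), write $c=c'+\varsigma^2/\e$ with $0\le\varsigma\le\sqrt{c''}$, and append $\varsigma$ to $u$ as in Remark \ref{rem:par}. Assumptions (B1)--(B3) hold with the same $W$, and $f_0$ does not depend on $\varsigma$. For $\varsigma\ne0$ there are no paths, because $C_2>0$. The extended system therefore has the rates $\gamma_0(c')$ and $\gamma_1(c')<0$, and Theorem \ref{thm:main} applies to it. \qed

\end{document}
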